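\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\Gamma}
\newcommand{\bs}{\backslash}
\newcommand{\I}{I_{p,v}}
\newcommand{\Gg}{\Gamma_{p,v,g}}
\newcommand{\res}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Surface quotients of Bourdon buildings of odd thickness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\I$ be Bourdon's building. We study the triples $(p,v,g)$ for which some uniform lattice in $\Aut(\I)$ has as its quotient a closed orientable surface of genus $g$. Such a surface has $F=8(g-1)/(p-4)$ faces, and Futer and Thomas showed that it occurs whenever $v$ is even or $4\mid F$. For odd $v$ we prove a dichotomy. If $v$ lies in an explicit set, defined by multiplicative orders modulo its largest prime factor, then the surface occurs only when $4\mid F$. For every other $v$, it occurs whenever $F\ge(1+v\log_2v)^2$. For almost all odd $v$, it occurs for every $F\ge4$ except possibly $5$ and $7$. We also give a homological condition which is necessary and sufficient for a given tessellation to be a quotient of a given building, so that every triple can be decided by a finite computation.
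\end{abstract}

\maketitle

\section{Introduction}

For $p\ge5$ and $v\ge2$, Bourdon's building $\I$ is the simply connected polygonal complex whose faces are regular right-angled hyperbolic $p$--gons and whose vertex links are copies of $K_{v,v}$ \cite{B97}. A uniform lattice in $\Aut(\I)$ is a subgroup that acts cocompactly with finite stabilizers. Following Futer and Thomas \cite{FT}, we say that \emph{a lattice $\Gg$ exists} if the quotient of $\I$ by some uniform lattice is a closed orientable surface of genus $g\ge2$, tessellated by these polygons. The number of faces must then be
\[ F=\frac{8(g-1)}{p-4}, \]
and we assume throughout that this number is an integer.

Futer and Thomas proved that $\Gg$ exists whenever $v$ is even or $F$ is divisible by $4$. In the remaining range, they proved existence when $F$ is composite and $v$ is a multiple of $(b+1)(b^2+1)$ for some even $b\ge2$. They proved non-existence there when $v=3$, and when $F$ is odd and $v$ is a prime power or one of certain integers $3q^e$. This paper is about the remaining range.

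Two definitions are needed. For odd $v\ge3$, let $k(v)$ be the least odd $k$ for which the \emph{unimodularity equation}
\begin{equation}\label{e:uni}
\prod_{j=1}^k a_j=\prod_{j=1}^k(v-a_j),\qquad 0<a_j<v,
\end{equation}
of \cite{FT} has a solution in integers. If there is no such $k$, put $k(v)=\infty$. Always $k(v)\ge3$. Next, let $q$ be the largest prime factor of $v$, and write $v=mq^e$ with $q\nmid m$. We call $v$ \emph{exceptional} if
\[ m<q\quad\text{and}\quad \frac{a-m}{a}\ \text{ has odd order in }\F_q^\times\text{ for every integer }0<a<m. \]

\begin{maintheorem}
Let $p\ge5$ and $g\ge2$, let $v\ge3$ be odd, and put $k=k(v)$. Suppose that the integer $F=\frac{8(g-1)}{p-4}$ is not divisible by $4$.
\begin{enumerate}
\item \emph{Existence of $\Gg$.} If $v$ is not exceptional, then $k\le v\log_2v$, and a lattice $\Gg$ exists in each of the following cases:
\begin{enumerate}
\item $F\equiv2\pmod4$ and $F\ge2k$;
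\item $F\equiv1\pmod4$ and $F\ge k^2$, or $F\equiv3\pmod4$ and $F\ge k(k+2)$;
\item $k=3$, $F\ge6$, and $F\ne7$;
\item $F=7$, and $x+y$ and $x^2+y^2$ divide $v$ for some integers $x,y\ge1$;
\item $F=5$, and $x^2+y^2$ and $x^3+y^3$ divide $v$ for some integers $x,y\ge1$.
\end{enumerate}
\item \emph{Non-existence of $\Gg$.} No lattice $\Gg$ exists in the following cases:
\begin{enumerate}
\item $v$ is exceptional;
\item $F<k+2$;
\item $F=5$, and there are no $x,y$ as in \textup{(1e)}.
\end{enumerate}
\end{enumerate}
\end{maintheorem}

Odd prime powers are exceptional. For a prime $q>3$, the integer $3q^e$ is exceptional exactly when the order of $2$ modulo $q$ is $2\pmod4$. These are the two families found in \cite[Section 4.4]{FT}, and (2a) extends the non-existence theorem for them to even $F$. There are further exceptional integers. One is $745=5\cdot149$, since $-4$ and $-3/2$ have order $37$ modulo $149$. On the existence side, \cite{FT} has no example with $v$ odd and $F$ prime.

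Together with the case $4\mid F$, the Main Theorem settles all but finitely many genera for every building, with a bound on $F$ that does not involve $p$.

\begin{corollary}[Large genus]\label{c:large}
Let $v\ge3$ be odd and $F\ge(1+v\log_2v)^2$. Then $\Gg$ exists if and only if $4\mid F$ or $v$ is not exceptional.
\end{corollary}

For most $v$ the threshold is far smaller.

\begin{corollary}[Almost every building]\label{c:almost}
For all odd $v$ outside a set of density zero, and all $p,g$ with $F\notin\{5,7\}$, a lattice $\Gg$ exists if and only if $F\ge4$. For odd multiples $v$ of $45$ this holds with no restriction on $F$. For $v=15$, a lattice exists if and only if $F\notin\{1,2,3,5\}$.
\end{corollary}

The proof of the Main Theorem, in Section \ref{s:proof}, combines new tessellations with two results of independent interest. The first decides which tessellations are quotients of a \emph{given} building.

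\begin{theorem}\label{t:criterion}
Let $v\ge2$, and let $Y$ be a tessellation of a closed oriented surface $S$ by regular right-angled $p$--gons. Let $h_1,\dots,h_N$ be the closed geodesics formed by its edges, oriented arbitrarily. Then $Y\cong\G\bs\I$ for some uniform lattice $\G$ if and only if there are integers $0<a_i<v$ such that
\begin{equation}\label{e:hom}
\sum_{i=1}^N\log\Big(\frac{a_i}{v-a_i}\Big)[h_i]=0\quad\text{in }H_1(S;\R).
\end{equation}
\end{theorem}

The necessity of \eqref{e:hom} is due to Futer and Thomas. Their converse produces a lattice for some thickness which may differ from $v$ \cite[Proposition 5.1]{FT}. Theorem \ref{t:criterion} keeps $v$ fixed, and is an analogue of the Bass--Kulkarni existence theorem for uniform tree lattices \cite{BK}. Since $F$ polygons can be glued in only finitely many ways, it reduces the existence of any one $\Gg$ to a finite computation.

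The second result determines when \eqref{e:uni} is solvable with $k$ odd, a question left open in \cite{FT}.

\begin{theorem}\label{t:number}
Let $v\ge3$ be odd. If $v$ is exceptional, then $k(v)=\infty$. Otherwise $k(v)\le v\log_2v$. Moreover, $k(v)=3$ for all odd $v$ outside a set of density zero.
\end{theorem}

We prove Theorem \ref{t:number} in Section \ref{s:number} and Theorem \ref{t:criterion} in Section \ref{s:homology}. The obstructions behind part (2) of the Main Theorem are in Section \ref{s:weightings}. We do not obtain a closed formula covering every triple. For each non-exceptional $v$, finitely many values of $F$ may be left to the finite computation just mentioned. Section \ref{s:remaining} discusses them.

The only later work on this existence problem that we know of is by Lee \cite{Lee}, who allows the thickness to vary with the type of an edge. A corollary in the introduction of \cite{Lee} asserts that $\Gg$ exists for all $v$ whenever $F$ is even. With the definitions of \cite{FT}, this cannot hold. It conflicts with \cite[Proposition 5.4]{FT} when $v=3$, and with (2b) above when $F=2$ and $v$ is any odd integer. We do not use \cite{Lee}.

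\section{Background}\label{s:background}

A \emph{tessellation} $Y$ is a decomposition of a closed, connected, oriented hyperbolic surface $S$ into regular right-angled $p$--gons, glued edge to edge. It has four corners at each vertex, and hence $pF/4$ vertices. Its edges fit together into closed geodesics $h_1,\dots,h_N$, which we orient. As in \cite[Corollary 2.4]{FT}, writing $Y\cong\G\bs\I$ means that $\G$ acts without inversions and that the quotient polygonal complex is $Y$.

A \emph{simple complex of groups} over $Y$ assigns a group to each cell and a monomorphism to each incidence, from faces to edges to vertices, so that the resulting diagrams commute; see \cite[Chapter III.$\mathcal C$]{BH}. We use two results of Futer and Thomas.

\begin{prop}[{\cite[Corollaries 2.4 and 3.3]{FT}}]\label{p:link}
Consider a simple complex of finite groups over $Y$. At a vertex with group $V$, let $E_i\le V$, for $i\in\Z/4$, be the edge groups in cyclic order, and let $H_i$ be the face group between $E_i$ and $E_{i+1}$. Suppose that at every vertex and for all $i$,
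\[ E_iE_{i+1}=V,\qquad E_i\cap E_{i+1}=H_i,\qquad |V:E_i|+|V:E_{i+2}|=v. \]
Then $Y\cong\G\bs\I$ for some uniform lattice $\G$.
\end{prop}

The complex need not be faithful. Its universal cover is $\I$ in any case, and we take $\G$ to be the image of its fundamental group in $\Aut(\I)$.

\begin{prop}[{\cite[Corollary 4.4 and Lemma 4.6]{FT}}]\label{p:index}
Suppose that $Y\cong\G\bs\I$ for a uniform lattice $\G$. For each cell $\sigma$ of $Y$, let $G_\sigma$ be the stabilizer of a lift of $\sigma$. Then there are integers $0<a_i<v$ with the following property. If $e$ is an edge of $h_i$, with the face $f$ on its left and $f'$ on its right, then $|G_e|/|G_f|=a_i$ and $|G_e|/|G_{f'}|=v-a_i$.
\end{prop}

\section{Weightings and necessary conditions}\label{s:weightings}

In this section we restate \eqref{e:hom} in terms of weights on faces, and use the weights to restrict $F$.

\subsection{Weightings}

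Put
\[ R_v=\Big\{\frac a{v-a}:0<a<v\Big\}\subset\Q_{>0}. \]
This set is closed under inversion. It contains $x/y$ whenever $x,y$ are positive integers with $x+y\mid v$, and the converse holds for $x/y$ in lowest terms. In particular $R_d\subset R_v$ if $d\mid v$. A solution of \eqref{e:uni} is a list of $k$ elements of $R_v$ with product $1$.

\begin{definition}\label{d:weighting}
A \emph{$v$--weighting} of $Y$ assigns a positive rational number $w(f)$ to each face $f$, so that:
\begin{enumerate}
\item[(W1)] $w(f)/w(f')\in R_v$ whenever $f$ and $f'$ lie on the two sides of an edge;
\item[(W2)] $w(f_1)w(f_3)=w(f_2)w(f_4)$ whenever $f_1,f_2,f_3,f_4$ are the faces around a vertex, in cyclic order.
\end{enumerate}
\end{definition}

\begin{lemma}\label{l:weighting}
A tessellation $Y$ has a $v$--weighting if and only if \eqref{e:hom} has a solution. If $Y\cong\G\bs\I$ for a uniform lattice $\G$, then $Y$ has a $v$--weighting.
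\end{lemma}

\begin{proof}
Condition (W2) says that the ratio of the left weight to the right weight is constant along each $h_i$. Thus $w$ is a $v$--weighting exactly when
\[ \partial\Big(\sum_f\log w(f)\cdot f\Big)=\sum_i\log\Big(\frac{a_i}{v-a_i}\Big)h_i \]
for some integers $0<a_i<v$. Conversely, if the right side bounds a real $2$--chain, we may arrange that one coefficient of this chain is $0$. The exponentials of its coefficients are then rational and form a $v$--weighting. For the last assertion, take $w(f)=1/|G_f|$ in Proposition \ref{p:index}.
\end{proof}

For the rest of this section $v$ is odd, so $1\notin R_v$ and no face is adjacent to itself. The weights around a vertex are then $t,tr,trs,ts$ with $r,s>1$. We call the corresponding corners \emph{low}, \emph{middle}, \emph{high}, and \emph{middle}. A face that occupies more than one corner at a vertex occupies exactly the two middle ones. All corners of a lightest face are low, so they lie at $p$ distinct vertices. Hence $p\le pF/4$, that is, $F\ge4$. In the same way, all corners of a heaviest face are high.

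\subsection{A lower bound on the number of faces}

The next result extends both \cite[Proposition 5.4]{FT} and the odd circuit argument of \cite[Theorem 6.6]{FT}.

\begin{prop}\label{p:lower}
If $v$ is odd, $Y$ has a $v$--weighting, and $4\nmid F$, then $F\ge k(v)+2$.
\end{prop}

\begin{proof}
The dual graph of $Y$ is a connected $p$--regular multigraph without loops. Suppose first that it is bipartite, and color the faces black and white. Multiplying (W2) over all vertices and taking $p$th roots gives
\[ \prod_{f\text{ black}}w(f)=\prod_{f\text{ white}}w(f). \]
A regular bipartite multigraph has a perfect matching. The ratios of black weight to white weight along this matching are $F/2$ elements of $R_v$ with product $1$. Since $F/2$ is odd, $F\ge2k(v)\ge k(v)+2$.

Otherwise, let $C$ be a shortest odd cycle in the dual graph, of length $\ell$. The ratios along $C$ have product $1$, so $\ell\ge k(v)$. It suffices to prove that $F\ge\ell+2$. For $\ell=3$ this follows from $F\ge4$ and $4\nmid F$. So let $\ell\ge5$. By minimality, no two non-consecutive faces of $C$ are adjacent.

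Suppose that $F=\ell$. A heaviest face $f$ has exactly two neighbors $f'$ and $f''$, so one of its corners lies between an edge shared with $f'$ and an edge shared with $f''$. The opposite corner belongs to a common neighbor of $f'$ and $f''$, which can only be $f$. So $f$ has middle corners, a contradiction.

Suppose that $F=\ell+1$, and let $z$ be the face not on $C$. Two neighbors of $z$ divide $C$ into an odd arc and an even arc. By minimality, the even arc has length $2$. An odd cycle of length at least $5$ has no three vertices at mutual distance $2$. So there is a face $f$ of $C$ whose two neighbors $f',f''$ on $C$ include all neighbors of $z$. The $2p$ dual edges at $f$ and $z$ then account for all dual edges at $f'$ and $f''$. This leaves no edge from $f'$ to its other neighbor on $C$, a contradiction.
\end{proof}

\subsection{Five faces}

\begin{prop}\label{p:five}
If $v$ is odd, $Y$ has a $v$--weighting, and $F=5$, then there is a rational number $r$ with $r,r^2,r^3\in R_v$.
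\end{prop}

\begin{proof}
Call $\log w(f)$ the \emph{height} of $f$. There are $5p/4$ vertices, so every face misses some vertex. Each vertex has one low corner, so the lightest face is unique. So is the heaviest. After adding a constant, their heights are $-c$ and $c$. Call the other three faces \emph{inner}, and call a vertex \emph{full} if it meets both extreme faces. The number of full vertices is at least $3p/4$ and at most $p$. At a full vertex, the two middle heights have sum $0$.

We claim that every inner face meets a full vertex. Suppose that an inner face of height $b$ does not. It has $p$ corners, and at most $p/2$ vertices are not full. So exactly $p/2$ vertices are not full, and this face occupies both middle corners at each. Only $3p/4$ vertices are full, so some non-full vertex has low height $-c$, and some other has high height $c$. The first gives $2b+c<c$ and the second gives $2b-c>-c$. This contradiction proves the claim.

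The set of inner heights is therefore symmetric about $0$. They are not all $0$, for then every vertex would be full. They are not $-a,a,a$ with $a\ne0$. Indeed, a vertex missing the face of height $-a$ would be full, with middle heights $a,a$. So the five heights are $-c,-a,0,a,c$, with $0<a<c$.

Let $f_0$ be the face of height $0$. If $f_0$ has two corners at a vertex, then all four edges there border $f_0$, so all neighboring vertices meet $f_0$. The $1$--skeleton is connected and $f_0$ misses a vertex. Hence $f_0$ has exactly one corner at some vertex. There (W2) expresses one element of $\{\pm a,\pm c\}$ as a sum of two such elements, which forces $c=2a$.

Put $r=\exp(a)$. The set $\{\pm a,\pm2a\}$ contains no three-term arithmetic progression, so a vertex missing $f_0$ has low height $-2a$ and middle heights $\pm a$. Thus $r,r^3\in R_v$. Finally, the dual graph is regular and has five vertices, so it is not bipartite. The height difference across some edge is therefore an even multiple of $a$. It is nonzero, and smaller than the difference between a high and a low corner. So it is $2a$, and $r^2\in R_v$.
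\end{proof}

\section{The unimodularity equation}\label{s:number}

In this section we prove Theorem \ref{t:number}. Let $T_v=-R_v=\{(a-v)/a:0<a<v\}$. For $x,y\in\Q^\times$, let $\dist(x,y)$ be the least number of elements of $T_v$, repetitions allowed, whose product is $x/y$. This is a metric, possibly taking the value $\infty$, and it is invariant under multiplication. Since the elements of $T_v$ are negative,
\[ k(v)=\dist(1,-1). \]

\subsection{Exceptional values}\label{ss:exceptional}

This direction follows the method of \cite[Lemmas 4.10 and 4.11]{FT}. Let $v=mq^e$ be exceptional and let $0<a<v$. If $q^e\nmid a$, then $(a-v)/a=1-v/a$ reduces to $1$ modulo $q$. If $a=q^ea'$, then $(a-v)/a=(a'-m)/a'$ with $0<a'<m$. So every element of $T_v$ reduces to an element of odd order in $\F_q^\times$. Such elements form a subgroup which does not contain $-1$. Hence $k(v)=\infty$.

\subsection{Non-exceptional values}

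Now let $v=mq^e$ be non-exceptional. Then $m\ge3$ and $q\ge5$. The divisor $mq$ is also non-exceptional, and $k(v)\le k(mq)$. So we may assume that $v=mq$.

Put $\lambda=2\log_2v$. For an integer $x$ prime to $q$, let $\res x$ be its least positive residue modulo $v$. Note that
\begin{equation}\label{e:onestep}
\dist(x,\res x)\le1\quad\text{if }|x|<v.
\end{equation}
For a positive integer $n$ prime to $q$, let $L(n)$ be the maximum of $\dist(n\res x,\res{nx})$ over all $x$ prime to $q$. Then $L(1)=0$, and the triangle inequality gives $L(nn')\le L(n)+L(n')$.

The next lemma is a relative of Mangerel's dilation property \cite[Proposition 2.4]{M}. He used that property to show that if the Liouville function is symmetric up to sign under $n\mapsto q-n$, then it agrees with the Legendre symbol below $q$. We need a composite modulus and an explicit bound.

\begin{lemma}\label{l:dilation}
If every prime factor of $n$ is less than $q$, then $L(n)\le(n-1)\lambda$.
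\end{lemma}

\begin{proof}
Since $(n-1)+(n'-1)\le nn'-1$, it suffices to treat $2\le n<q$, which we do by induction. Let $0<x<v$ be prime to $q$. Run the Euclidean algorithm from $\rho_{-1}=v$ and $\rho_0=x$. With $j_{-1}=0$ and $j_0=1$, put
\[ c_i=\lfloor\rho_{i-1}/\rho_i\rfloor,\qquad \rho_{i+1}=\rho_{i-1}-c_i\rho_i,\qquad j_{i+1}=j_{i-1}+c_ij_i. \]
By induction on $i$,
\begin{equation}\label{e:euclid}
j_ix\equiv(-1)^i\rho_i\pmod v,\qquad j_{i+1}\rho_i+j_i\rho_{i+1}=v.
\end{equation}
When $\rho_i=0$ we have $q\mid j_i$, so $j_i>n$. Hence there is $s\ge0$ with $j_s<n\le j_{s+1}$ and $\rho_s>0$. Put $j=j_s$ and $y=(-1)^s\rho_s$.

By \eqref{e:euclid}, consecutive fractions $(-1)^i\rho_i/j_i$, for $0\le i\le s$, have their ratio in $T_v$. Thus $\dist(jx,y)\le s$. Also $|ny|\le j_{s+1}\rho_s\le v$. As $ny\equiv jnx\pmod v$, the integer $ny$ is prime to $q$, and so $|ny|<v$. Using \eqref{e:onestep},
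\begin{align*}
\dist(jnx,j\res{nx})&\le\dist(jnx,ny)+\dist(ny,\res{jnx})+\dist(\res{jnx},j\res{nx})\\
&\le s+1+L(j).
\end{align*}
Since $j_{i+2}\ge2j_i$, we have $j\ge2^{(s-1)/2}$, and hence $s+1\le2\log_2(2j)\le\lambda$. By induction $L(j)\le(n-2)\lambda$. Therefore $\dist(nx,\res{nx})\le(n-1)\lambda$.
\end{proof}

We now bound $k(v)$. There are two ways for $v$ to be non-exceptional.

\smallskip\noindent\emph{Case 1: $m>q$.} Choose $0<a<q$ with $2a\equiv m\pmod q$, and put $b=m-a>0$. Then $a\equiv b\pmod q$, so $\res{ma}=\res{mb}$. All prime factors of $m$ are less than $q$, so Lemma \ref{l:dilation} gives $\dist(a,b)\le2(m-1)\lambda$. On the other hand, $-b/a\in T_v$. Hence
\[ k(v)=\dist(b,-b)\le2(m-1)\lambda+1\le4m\log_2v\le v\log_2v. \]

\smallskip\noindent\emph{Case 2: $m<q$.} There are positive integers $a,b$ with $a+b=m$ such that $-b/a$ has even order $2t<q$ modulo $q$. Then $a^t\equiv-(-b)^t\pmod q$. With $\eta=(-1)^{t+1}$, this gives $\res{a^tm}=\res{b^t\eta m}$. Apply the definition of $L$ to $x=m$ and $x=\eta m$, and use \eqref{e:onestep}. We obtain
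\[ \dist\big(a^t,-(-b)^t\big)\le L(a^t)+L(b^t)+1\le tL(a)+tL(b)+1\le t(m-2)\lambda+1. \]
Since $-b/a\in T_v$, we also have $\dist(a^t,(-b)^t)\le t$. Hence
\[ k(v)\le t(m-2)\lambda+t+1\le tm\lambda\le v\log_2v. \]

\subsection{Solutions with three factors}

Suppose that the odd integer $v$ has a divisor $2c+1\ge3$, and divisors $d,d'$ with $d<d'<(1+1/c)d$. Put
\[ x=(c+1)(d'-d),\qquad y=c(d'-d),\qquad z=d-y>0. \]
Then $x/y=(c+1)/c$, $y+z=d$, and $z+x=d'$. So $x/y$, $y/z$, and $z/x$ lie in $R_v$, and $k(v)=3$.

By a theorem of Maier and Tenenbaum \cite{MT}, for each $\varepsilon>0$ the integers with two divisors satisfying $d<d'<(1+\varepsilon)d$ have density one. Take $\varepsilon=1/K$. Then, outside a set of density zero, every odd $v$ with a prime factor at most $K$ has $k(v)=3$. The integers with no prime factor at most $K$ have density tending to $0$ as $K\to\infty$. This completes the proof of Theorem \ref{t:number}.

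\section{Homology and complexes of groups}\label{s:homology}

In this section we prove Theorem \ref{t:criterion}. A solution of \eqref{e:hom} prescribes the orders of the local groups up to a common factor. The difficulty is to find monomorphisms that satisfy Proposition \ref{p:link} at all vertices at once. We obtain them, one prime at a time, from a surface immersed in $S$.

\subsection{Immersed surfaces}

Calegari \cite{C} showed that a null-homologous closed geodesic in a closed hyperbolic surface has a finite cover which bounds an immersed surface. Passing to a cover would change our indices. Instead we allow extra boundary over one simple curve. The gluing of free sides below is modeled on the completion of an immersion of graphs to a covering \cite{St}.

\begin{lemma}\label{l:immersion}
Let $\gamma$ be a finite list of oriented closed geodesics in $S$, possibly with repetitions, whose sum is null-homologous. Let $\beta$ be an oriented non-separating simple closed geodesic which is not the image of a member of $\gamma$. Then there is a compact oriented hyperbolic surface $\Sigma$ with geodesic boundary, possibly disconnected, and an orientation-preserving isometric immersion $\phi\colon\Sigma\to S$, such that $\partial\Sigma=\partial_\gamma\sqcup\partial_\beta$, where:
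\begin{enumerate}
\item $\partial_\gamma$ has one component for each member of $\gamma$, and this component traverses that member once, with $\Sigma$ on its left;
\item $\partial_\beta$ is a finite, possibly empty, cover of $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S_0$ be $S$ cut along $\beta$. Choose disjoint properly embedded geodesic arcs $s_1,\dots,s_{2g-1}$, with endpoints off $\gamma$, which cut $S_0$ into a disk $P$. These arcs form a basis of $H_1(S_0,\partial S_0)\cong H_1(S,\beta)$. The disk $P$ is a convex polygon. Its sides alternate between segments of $\beta$ and the $4g-2\ge6$ \emph{inner sides} $s_j^\pm$.

The members of $\gamma$ are cut into oriented chords of $P$. For each chord, take a separate copy of the part of $P$ to its left. Whenever two consecutive chords meet on an arc $s_j$, glue their pieces along the corresponding segment of $s_j$. The resulting surface has an annulus for each member of $\gamma$ that misses $\beta$, and a disk for each arc into which $\beta$ cuts the other members. Every unglued inner side is a whole side of $P$. Call these sides \emph{free}. Each disk has a free side, since otherwise it would be a geodesic bigon, contradicting the Gauss--Bonnet theorem.

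Glue a new copy of $P$ to every free side. From an endpoint of an arc of $\gamma$, follow the boundary of the surface along $\beta$ until it reaches a free side. We say that this side \emph{faces} the endpoint. It lies in a new copy of $P$, and is one of the two inner sides nearest to the attaching side. The two ends of an arc are followed in opposite directions around the disk, so distinct endpoints are faced by distinct sides.

Each crossing of $\gamma$ with $\beta$, counted with multiplicity, gives two endpoints, one on each side of $\beta$. From both of them the boundary runs along $\beta$ toward the left of $\gamma$. Call the crossing positive if this is the direction of $\beta$, and negative otherwise. Since $[\gamma]=0$, we can pair the positive crossings with the negative ones. For each pair, choose a long path $\tau$ winding forward around $\beta$ from the positive crossing to the negative one.

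On either side of $\beta$, an initial and a final segment of $\tau$ already lie in the boundary of our surface. The rest of $\tau$ is a sequence of whole sides of $P$. Take a new copy of $P$ for each of these, glue the copies in a row along inner sides, and glue the ends of the row to the two facing sides. After this is done on both sides of $\beta$ for every pair, the boundary contains two arcs lying over each $\tau$.

Let $n_j^\pm$ be the number of free sides that are now copies of $s_j^\pm$. Our surface gives a relative $2$--chain in $(S_0,\partial S_0)$ with boundary $\gamma+\sum_j(n_j^+-n_j^-)s_j$. As $[\gamma]=0$, we get $n_j^+=n_j^-$ for all $j$. So we may glue all free sides in pairs, $s_j^+$ to $s_j^-$. Each vertex of $P$ lies on just one inner side, so the corners at these vertices match in pairs to give straight boundary points. Finally, glue together the two arcs over each $\tau$. This joins the arcs of $\gamma$ into the original closed geodesics. All other boundary components are circles covering $\beta$.
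\end{proof}

\subsection{Local groups}

We say that a simple complex of finite abelian groups over $Y$ has \emph{type} $(b_i,b_i')_{i=1}^N$ if it has the following form at every vertex. Let the two geodesic branches through the vertex belong to $h_i$ and $h_j$, where possibly $i=j$. The vertex group is $A\oplus U_1\oplus U_2$. There are subgroups $U_1^{\mathrm L},U_1^{\mathrm R}\le U_1$ of indices $b_i,b_i'$, and subgroups $U_2^{\mathrm L},U_2^{\mathrm R}\le U_2$ of indices $b_j,b_j'$. The groups of the faces, of the edges on the first branch, and of the edges on the second branch are respectively
\[ A\oplus U_1^\varepsilon\oplus U_2^\delta,\qquad A\oplus U_1\oplus U_2^\delta,\qquad A\oplus U_1^\varepsilon\oplus U_2. \]
Here $\varepsilon,\delta\in\{\mathrm L,\mathrm R\}$ record on which side of the first and second branch the cell lies. Types multiply under direct sums. A complex of type $(a_i,v-a_i)$ satisfies the hypotheses of Proposition \ref{p:link}.

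\begin{lemma}\label{l:prime}
Let $q$ be a prime, and let $c_i$ be integers with $\sum c_i[h_i]=0$. Then there is a complex of type $\big(q^{\max(-c_i,0)},q^{\max(c_i,0)}\big)$ over $Y$.
\end{lemma}

\begin{proof}
Let $\gamma$ consist of $|c_i|$ copies of each $h_i$, reversed when $c_i<0$. Choose $\beta$ different from all the $h_i$, and take $\Sigma$ from Lemma \ref{l:immersion}. Discard any component that misses $\partial_\gamma$. Split $\partial_\beta=\partial_{\mathrm L}\sqcup\partial_{\mathrm R}$ according to the side of $\beta$ on which $\Sigma$ lies. Since $\phi_*[\partial\Sigma]=[\gamma]=0$ and $[\beta]\ne0$, these two covers of $\beta$ have the same degree $d$.

Let $\mathcal L$ be a local system of $\F_q$--vector spaces on $\Sigma$. Summing its fibers over $\partial_{\mathrm L}$ and over $\partial_{\mathrm R}$ gives two local systems on $\beta$, with monodromies $M_{\mathrm L}$ and $M_{\mathrm R}$. We first arrange that $\mathcal L$ has rank one along $\partial_\gamma$ and that these two systems are isomorphic. To do so we add components to $\Sigma$ whose boundary lies over $\beta$.

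Start with the trivial system of rank one. If $d=0$ we are done, so let $d>0$. Both monodromies are permutation matrices. If their determinants differ, twist $\mathcal L$ by $-1$ across a properly embedded arc from $\partial_\beta$ to $\partial_\gamma$. This changes the sign of exactly one determinant, so now $\det M_{\mathrm L}=\det M_{\mathrm R}$. By adding copies of $S_0$ with the trivial system, we may also assume that $d\ge3$. Then $\mathrm{SL}_d(\F_q)$ is perfect, so $M_{\mathrm L}M_{\mathrm R}^{-1}$ is a product of $t$ commutators for some $t\ge1$.

Glue $t$ copies of $S_0$ end to end. The result has genus at least $t$ and two boundary circles, each mapping homeomorphically to $\beta$. Orient both like $\beta$. In the standard presentation of the fundamental group, the only relation says that they differ by a product of commutators, one for each handle. So this surface carries a local system of rank $d$ with monodromy $M_{\mathrm R}$ on the circle where it lies to the left of $\beta$, and $M_{\mathrm L}$ on the other. Add it to $\Sigma$ as a new component. The two monodromies become $M_{\mathrm L}\oplus M_{\mathrm R}$ and $M_{\mathrm R}\oplus M_{\mathrm L}$, which are conjugate. Fix an isomorphism between the two systems on $\beta$.

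For $x\in S$, define
\[ V_x=\bigoplus_{y\in\phi^{-1}(x)\setminus\partial_{\mathrm R}}\mathcal L_y. \]
If $x'$ is close to $x$, then every point over $x'$ is close to a unique point over $x$. Parallel transport, followed by the fixed isomorphism on the summands that arrive in $\partial_{\mathrm R}$, gives an injection $V_{x'}\to V_x$. Its image is the sum of all the summands $\mathcal L_y$ except those for which $y\in\partial_\gamma$ and $x'$ lies strictly to the right of the branch of $\gamma$ through $y$.

These injections are compatible with composition, and they are isomorphisms within each open cell of $Y$. Open cells are simply connected, so each receives a single group, and we obtain a simple complex of groups. At a vertex $x$, let $U_1$ and $U_2$ be the sums of the $\mathcal L_y$ over the points $y\in\partial_\gamma$ on the first and second branch. Let $A$ be the sum of the other summands. Each branch of $h_i$ contributes $|c_i|$ lines, present on its left only if $c_i>0$, and on its right only if $c_i<0$. So the complex has the stated type.
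\end{proof}

\begin{proof}[Proof of Theorem \ref{t:criterion}]
Necessity is contained in Lemma \ref{l:weighting}. Suppose that \eqref{e:hom} holds. For a prime $q<v$, let $c_i$ be the exponent of $q$ in $(v-a_i)/a_i$. The logarithms of the primes are linearly independent over $\Q$, so $\sum c_i[h_i]=0$ and Lemma \ref{l:prime} applies. The direct sum of the resulting complexes over all $q$ has type $(a_i/d_i,(v-a_i)/d_i)$, where $d_i=\gcd(a_i,v)$.

There is also a complex of type $(d_i,d_i)$. It has trivial face groups, the group $\Z/d_i$ on each edge of $h_i$, and the group $\Z/d_i\oplus\Z/d_j$ where $h_i$ crosses $h_j$. Adding it gives a complex of type $(a_i,v-a_i)$, and Proposition \ref{p:link} supplies the lattice.
\end{proof}

\section{Proof of the Main Theorem}\label{s:proof}

By Theorem \ref{t:criterion} and Lemma \ref{l:weighting}, a lattice $\Gg$ exists if and only if some tessellation by $F$ right-angled $p$--gons has a $v$--weighting. We construct such tessellations in Section \ref{ss:construct}, and then collect the results. Throughout, $v$ is odd.

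\subsection{Constructing tessellations}\label{ss:construct}

A \emph{diagram} is a $4$--valent graph embedded in a closed connected oriented surface, whose complementary regions are disks. These are its faces. The \emph{degree} of a face is its number of corners. Definition \ref{d:weighting} applies to diagrams without change. A diagram with $F$ faces of degree $p$ becomes a tessellation when each face is made regular and right-angled. Its Euler characteristic is $F(4-p)/4$, so its genus is $g$. We write $f_1|f_2$ for an edge between the faces $f_1$ and $f_2$.

Suppose that $f_1|f_2$ and $f_1'|f_2'$ are edges in a disjoint union of weighted diagrams, that the four faces are distinct, and that $w(f_i)=w(f_i')$ for $i=1,2$. Remove a small disk around an interior point of each edge. Glue the two boundary circles, reversing orientation, so that the arc in $f_i$ meets the arc in $f_i'$. We call this \emph{splicing}. It merges $f_i$ and $f_i'$ into one disk, whose degree is the sum of their degrees. Neighborhoods of vertices are unchanged, and adjacent faces stay adjacent. The result is again weighted.

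Our basic piece is a sphere cut into four lunes by two great circles. Each lune has degree $2$.

\begin{lemma}\label{l:ladder}
Let $f_1|f_2$ and $f_1'|f_2'$ be edges of a weighted diagram. Suppose that
\[ \frac{w(f_1')}{w(f_1)}=\frac{w(f_2')}{w(f_2)}=r_1\cdots r_s,\qquad r_i\in R_v,\quad s\ge1, \]
and let $n_1,\dots,n_s$ be positive integers. Then there is a weighted diagram in which the old faces keep their weights and adjacencies, and the faces change only as follows:
\begin{enumerate}
\item the degrees of $f_1,f_2$ increase by $2n_1$, and those of $f_1',f_2'$ by $2n_s$, a face listed twice receiving both increases;
\item for each $1\le i<s$, there are two new faces of degree $2(n_i+n_{i+1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $t_i=r_1\cdots r_i$ and $t_0=1$. For $1\le i\le s$, take $n_i$ spheres whose lunes have weights
\[ t_{i-1}w(f_1),\quad t_{i-1}w(f_2),\quad t_iw(f_2),\quad t_iw(f_1) \]
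in cyclic order. Give level $i-1$ to the edge between the first two lunes, and level $i$ to the edge between the last two. Splice the edges of level $0$, one at a time, onto $f_1|f_2$, and those of level $s$ onto $f_1'|f_2'$. At each other level, choose one edge and splice the others onto it. Every splice brings in two lunes that have not been used before, so its four faces are distinct.
\end{proof}

We call this operation attaching a \emph{ladder} from $f_1|f_2$ to $f_1'|f_2'$, with ratios $r_i$ and sizes $n_i$. A ladder with $s=1$ is a \emph{bridge}. Attaching a bridge of size $0$ means doing nothing.

Since $F(p-4)=8(g-1)$, we have $p\equiv4\pmod8$ if $F$ is odd, and $p\equiv0\pmod4$ if $F\equiv2\pmod4$. The first construction starts from a torus weighted by rows and columns, as does \cite[Proposition 6.2]{FT}.

\begin{prop}\label{p:torus}
If $k=k(v)$ is finite and $F$ is as in \textup{(1a)} or \textup{(1b)} of the Main Theorem, then some tessellation by $F$ right-angled $p$--gons has a $v$--weighting.
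\end{prop}

\begin{proof}
Let $(x,y)$ be $(k,k)$, $(2,k)$, or $(k,k+2)$, according as $F\equiv1$, $2$, or $3\pmod4$. Then $F=xy+4u$ with $u\ge0$. There are lists of $2$, $k$, and $k+2$ elements of $R_v$ with product $1$. So we can choose positive rationals $b_i$, for $i\in\Z/x$, and $c_j$, for $j\in\Z/y$, with all $b_{i+1}/b_i$ and $c_{j+1}/c_j$ in $R_v$. Tile a torus by an $x$ by $y$ grid of squares, and give the square $(i,j)$ the weight $b_ic_j$. This is a weighted diagram.

Consider the bridges of size $n$ from $(i,j)|(i+1,j)$ to $(i,j+1)|(i+1,j+1)$. If $F$ is odd, write $p=8n+4$ and attach all of them. Each face is involved in four bridges. If $F$ is even, write $p=4n+4$ and attach those with $i=0$. Each face is involved in two. In both cases all $xy$ faces reach degree $p$.

Now replace one of the bridges, of ratio $r$ say, by a ladder with $s=2u+1$, ratios $r,r^{-1},\dots,r$, and sizes $n,\frac p2-n,\dots,n$. The old degrees are unaffected, and there are $4u$ new faces of degree $p$.
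\end{proof}

\begin{prop}\label{p:eleven}
If $k(v)=3$ and $p=8n+4$ with $n\ge1$, then some tessellation by $11$ right-angled $p$--gons has a $v$--weighting.
\end{prop}

\begin{proof}
Choose $c_1,c_2,c_3\in\Q_{>0}$ with $c_i/c_j\in R_v$ for all $i\ne j$. Give the square $ij$ of the $3$ by $3$ torus the weight $c_i/c_j$. Any two squares in the same row or column are adjacent. Attach the following five bridges and one ladder.
\[
\begin{array}{c|c|c|c}
\text{from}&\text{to}&\text{ratios}&\text{sizes}\\ \hline
12|22&22|21&c_2/c_1&n\\
23|22&22|32&c_3/c_2&n\\
13|11&33|31&c_3/c_1&n\\
13|33&23|21&c_2/c_1&3n\\
11|12&31|32&c_3/c_1&n-1\\
11|12&31|32&c_2/c_1,\ c_3/c_2&2n+1,\ 2n+1
\end{array}
\]
For each square, the sizes at its occurrences in the table add up to $4n$, so its degree becomes $8n+4$. The two new faces also have degree $8n+4$.
\end{proof}

\begin{prop}\label{p:small}
Let $p=8n+4$ with $n\ge1$. If $r,r^2\in R_v$, then some tessellation by $7$ right-angled $p$--gons has a $v$--weighting. If also $r^3\in R_v$, the same holds with $5$ in place of $7$.
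\end{prop}

\begin{proof}
A face labeled $i$ will have weight $r^i$. Take two spheres $B$ and $C$ whose lunes are labeled $(0,1,3,2)$ and $(1,2,4,3)$ in cyclic order. Write $[a,b,c]$ for a figure eight on a sphere, with its lobes labeled $a$ and $c$ and its outer face labeled $b$. The lobes have degree $1$ and the outer face has degree $2$. Take
\[ X_1=[0,2,4],\qquad X_2=[0,1,2],\qquad X_3=[2,3,4]. \]
All five pieces are weighted diagrams.

For each figure eight $[a,b,c]$, splice its edge $a|b$ to the edge $a|b$ of $B$, and its edge $b|c$ to the edge $b|c$ of $C$. The faces labeled $0,1,2,3,4$ are joined along the respective paths
\[ X_1BX_2,\qquad BX_2C,\qquad X_3BX_1CX_2,\qquad BX_3C,\qquad X_1CX_3. \]
So no face is ever spliced to itself. We obtain a weighted diagram with five faces $0,\dots,4$, of degrees $4,6,8,6,4$.

Attach three bridges of ratio $r^2$: one of size $n$ from $0|2$ to $2|4$, one of size $n-1$ from $0|1$ to $2|3$, and one of size $n-1$ from $1|2$ to $3|4$. Face $2$ now has degree $8n+4$, and the others have degree $4n+2$. Finally, attach a ladder from $0|1$ to $3|4$ with all sizes $2n+1$. The ratios $r,r^2$ give seven faces of degree $p$. The single ratio $r^3$ gives five.
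\end{proof}

\subsection{Existence of lattices}

The bound on $k$ in part (1) of the Main Theorem is in Theorem \ref{t:number}. Parts (1a) and (1b) follow from Proposition \ref{p:torus}. When $k=3$, these cover every $F\ge6$ with $4\nmid F$ except $7$ and $11$. So Proposition \ref{p:eleven} gives (1c). Parts (1d) and (1e) follow from Proposition \ref{p:small} with $r=x/y$, using for (1e) that $x+y$ divides $x^3+y^3$.

\subsection{Non-existence of lattices}

Part (2b) follows from Proposition \ref{p:lower}. So does (2a), because $k(v)=\infty$ for exceptional $v$. For (2c), write the number $r$ of Proposition \ref{p:five} as $x/y$ in lowest terms. Then $r^2,r^3\in R_v$ means that $x^2+y^2$ and $x^3+y^3$ divide $v$. This completes the proof of the Main Theorem.

\begin{proof}[Proof of Corollaries \ref{c:large} and \ref{c:almost}]
When $4\mid F$, a lattice exists by \cite[Main Theorem]{FT}. Corollary \ref{c:large} then follows from (1a), (1b), and (2a), since $k(k+2)<(k+1)^2$. The first assertion of Corollary \ref{c:almost} follows from (1c), (2b), and Theorem \ref{t:number}. If $15\mid v$, then $2,4\in R_v$, so $k(v)=3$ and (1d) applies with $(x,y)=(2,1)$. If $45\mid v$, then (1e) applies as well. No sum of two positive cubes divides $15$, so (2c) applies to $v=15$.
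\end{proof}

\section{The remaining cases}\label{s:remaining}

Let $v$ be odd and non-exceptional, and let $k=k(v)$. The Main Theorem can leave $F$ undecided only if $F\equiv2\pmod4$ and $k+2\le F<2k$, or if $F$ is odd and $k+2\le F<k(k+2)$. When $k=3$, only $F=7$ can remain. We end with three limits on how far the theorem can be simplified.

First, the answer for small $F$ depends on finer arithmetic of $v$. For $F=6$, a lattice exists exactly when \eqref{e:uni} has a solution with three factors. For $F=5$, the answer is not even a function of $k(v)$, as $v=15$ and $v=45$ show.

Second, the bound in Corollary \ref{c:large} must depend on $v$. Let $q\equiv5\pmod8$ be prime. Then $-2$ is a non-residue modulo $q$, so it has even order and $3q$ is not exceptional. As in Section \ref{ss:exceptional}, every element of $T_{3q}$ reduces to $1$ or $(-2)^{\pm1}$. So $q$ divides $(-2)^i+1$ for some $0\le i\le k(3q)$, and $k(3q)\ge\log_2(q-1)$. By (2b), no lattice exists for $v=3q$ when $4\nmid F$ and $F<2+\log_2(q-1)$.

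Third, no construction that uses just one generic solution of \eqref{e:uni} can improve the quadratic order of growth in (1b).

\begin{prop}\label{p:quadratic}
Let $k\ge5$ be odd, and let $r_1,\dots,r_k\in R_v$ have product $1$, with $r_1,\dots,r_{k-1}$ multiplicatively independent. Suppose that $Y$ has a $v$--weighting in which the ratio across every edge is some $r_i^{\pm1}$. If $F$ is odd, then $F\ge(k-1)(k-3)/4$.
\end{prop}

\begin{proof}
Scale the weights so that they lie in the group $A$ generated by the $r_i$. Label a geodesic $i$ if its ratio is $r_i^{\pm1}$. Say that two distinct labels \emph{cross} if they meet at some vertex. We claim that among any three labels, two cross.

Suppose that this fails for the labels $1,2,3$, say. Let $\Lambda=\Z_{(2)}[z_1,z_2,z_3]/(z_1^2,z_2^2,z_3^2)$ and $D=1+(1-z_1)(1-z_2)(1-z_3)$. Since $k$ is odd, there is a homomorphism $\theta\colon A\to(\Lambda/D\Lambda)^\times$ with $\theta(r_i)=z_i-1$ for $i\le3$ and $\theta(r_i)=-1$ for $i>3$. At a vertex with labels $i,j$, the sum of $\theta(w(f))$ over the four corners is a multiple of $(1+\theta(r_i))(1+\theta(r_j))=0$. Hence $p\sum_f\theta(w(f))=0$. This sum is represented by an element of $\Lambda$ with odd constant term, so it is a unit. Also $p/4$ is odd. Thus $4\in D\Lambda$. But in $\Lambda\otimes\Q$,
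\[ 4/D=2+z_1+z_2+z_3-\tfrac12z_1z_2z_3\notin\Lambda. \]
This proves the claim.

By Mantel's theorem, a triangle-free graph on $k-1$ vertices has at most $(k-1)^2/4$ edges. So at least $(k-1)(k-3)/4$ pairs of labels less than $k$ cross. Write $w(f)=\prod_{i<k}r_i^{u_i(f)}$. Around a vertex with labels $a<b<k$, the alternating sum of $u_iu_j$ is $\pm1$ if $\{i,j\}=\{a,b\}$, and $0$ otherwise. So the functions $u_au_b$, for crossing pairs $a<b<k$, are linearly independent functions on the set of $F$ faces.
\end{proof}

We do not know whether the other multiplicative relations in $R_v$ always allow a bound for odd $F$ that is linear in $k(v)$.

\end{document}
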